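# Logarithmic corrections to all relative moments of the spin correlation in the two-dimensional random-bond Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of the critical spin-spin correlation $G$ of the square-lattice Ising ferromagnet is studied analytically, for weak binary bond disorder of fixed strength. We prove that $G$ has the moments of a log-normal variable, of every real order $n$, up to factors bounded uniformly in the distance $R$. Combined with a recent theorem on the second moment, this gives $[G^n]/[G]^n=(\ln R)^{n(n-1)/8+o(1)}$ for all real $n$, as predicted by Ludwig. It also gives the exponent $-1/8$ for the ratio of typical to average correlations, a central limit theorem for $\ln G$, and the exponents for multispin correlations. On strips of width $L$, we prove that the $1/\ln L$ correction to the scaled gaps, measured from that of the first moment, is $n(n-1)/8$ times a factor independent of $n$. We also show that decay along a strip has no power-law prefactor.

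## I. Introduction

Bond randomness is a marginal perturbation of the two-dimensional Ising critical point, so the Harris criterion [1] does not determine its effect. Field theory predicts that the pure exponents survive and that disorder shows up through powers of logarithms [2,3].

Let $G(R)=\langle\sigma_0\sigma_R\rangle$ be the critical correlation in a given sample, and let $[\,\cdot\,]$ denote the disorder average. Ludwig [3] predicted

$$[G^n]\sim R^{-n/4}(\ln R)^{\lambda_n},\qquad \lambda_n=\frac{n(n-1)}8,\qquad e^{[\ln G]}\sim R^{-1/4}(\ln R)^{-1/8}. \tag{1}$$

Since $\lambda_1=0$, all the predicted logarithms are contained in the ratios $[G^n]/[G]^n$ and $e^{[\ln G]}/[G]$.

Numerical tests are difficult. Following work on the typical correlation [4], Lessa and de Queiroz [5] examined the orders $n=0$–$4$ on strips by transfer matrices, with $n=0$ standing for the typical value. They found corrections of the predicted signs. For $n=2$–$4$, these were roughly $\lambda_n$ times a common factor. They also obtained good fits with a phenomenological prefactor $R^{\Lambda_n}$, with $\Lambda_n\approx\lambda_n$, multiplying the exponential decay, and asked whether this form has a deeper basis.

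Rigorous results are recent. Avérous and Mahfouf [6] proved crossing estimates for disorder that weakens with the system size. For weak disorder of fixed strength, preprints by OpenAI construct an exact renormalization transformation and prove that interfaces keep their pure scaling limits [7,8]. The closest earlier result is Ref. [9]. Given certain estimates for the pure model, it proves $[G^2]/[G]^2=(\ln R)^{1/4+o(1)}$.

Here we pass from this single exponent to all of them. We prove that, for every real $n$,

$$\ln\frac{[G^n]}{[G]^n}=\frac{n(n-1)}2\,\ln\frac{[G^2]}{[G]^2}+O(1), \tag{2}$$

uniformly in $R$, together with a counterpart on strips. The difficulty is that $[G^n]$ is an exponential moment of $\ln G$ and gives large weight to atypical samples. The renormalization estimate that we import controls only a fixed number of ordinary moments, under the original bond distribution. We show that reweighting the samples by $G^n$ barely changes the bond distribution on any one large scale.

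## II. Method

We take

$$\mathscr H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j ,$$

with independent bonds equal to $J_0$ or $rJ_0$, each with probability $1/2$. The temperature is the self-dual one [10]:

$$\sinh(2\beta J_0)\sinh(2\beta rJ_0)=1. \tag{3}$$

Unless stated otherwise, $r<1$ is fixed and close enough to 1 for the results quoted below to apply. Equation (3) then gives the actual critical point [7,9].

For a finite set $X$ with an even number of sites, $G_X=\langle\prod_{x\in X}\sigma_x\rangle$ is defined by the thermodynamic limit with free boundaries. The case $X=\{0,(R,0)\}$ is $G(R)$. We write $K_e=\beta J_e$ and $\|\cdot\|_q=[\,|\cdot|^q]^{1/q}$. Positive constants $c,C$ may change from line to line, and never depend on a length unless this is indicated. Standard properties of the Fortuin–Kasteleyn (FK) representation are used freely [11].

**Earlier results used.** Let $B_s(z)$ be the lattice square of center $z$ and half-side $s$. For an integer $a>1$, the bonds of $B_{as}(z)$ that are not in $B_s(z)$ form an annulus. Let $T(u,\tau)$ be its partition function with spins $u$ on the inner rim and $\tau$ on the outer rim, and set

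$$Y(z,s)=\ln\frac{T(+,+)}{T(+,-)} .$$

Then $e^{-Y}$ is the FK probability that no open path crosses the annulus when both rims are wired together. For any other boundary condition that probability is at least $e^{-Y}$. Also let $Z^\tau(K)$ be the partition function of the full square $B_{as}(z)$ with boundary spins $\tau$.

**(A) Barriers** (Ref. [7], Lemma 8.3, restated in Sec. 2 of Ref. [8]). There are $a$ and $y_0$ such that $\mathrm{Prob}\{Y(z,s)>y_0\}\to0$ as $s\to\infty$. Enlarging the annulus preserves this, so we fix an integer $a\ge4$.

**(B) Local scale transformation** (Ref. [7], Proposition 3.3, Corollary 3.4 and Theorem 6.2, summarized in Sec. 2 of Ref. [8]). Write the Boltzmann weight as the pure critical weight times $\exp\sum_i f_i^{(0)}$. There is a sequence of transformations, on grids of geometrically increasing spacing $d_k$, which use auxiliary independent random variables and have these properties.

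- Step $k$ consists of local replacements, each determined by the data within distance $O(d_k)$. In the plane, $k$ steps produce potentials $f^{(k)}_i$, $i\in\mathbb Z^2$, which involve only variables within distance $O(d_k)$ of $d_ki$.
- Each replacement preserves the partition function for every assignment of the exterior spins, up to a factor independent of that assignment. In a finite square one omits the replacements that would reach outside it. The result agrees with the plane construction except in a boundary layer, of width $O(d_k)$ by locality.
- The plane potentials obey $\big\|\sup|f_i^{(k)}|\big\|_{40}\le C(k+1)^{-1/2}$, where the supremum is over their arguments.

**(C) Second moment** (Ref. [9], Theorem 1.1). As $R\to\infty$,

$$\ln\frac{[G(R)^2]}{[G(R)]^2}=\Big(\frac14+o(1)\Big)\ln\ln R. \tag{4}$$

That theorem assumes deterministic estimates for the pure model, which Sec. 2 of Ref. [9] quotes from a companion paper. We use (C) only to fix one coefficient, so only Theorem 1(b) below inherits this assumption.

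**Dual representation.** Join the sites of $X$ in pairs by lattice paths, and call their sum modulo 2 the seam. On a finite planar graph [12],

$$G_X=Z^*_{\rm tw}/Z^* . \tag{5}$$

Here $Z^*$ is the partition function of the dual Ising model. In the twisted partition function $Z^*_{\rm tw}$, the dual couplings crossing the seam have their signs reversed. The choice of paths is immaterial. Equation (5) also holds on a finite cylinder with free ends, which is a planar graph.

By Eq. (3), the dual couplings have the same distribution as the original ones, so (A) and (B) apply to them. From now on $K$, $Y$ and $Z^\tau$ refer to the dual lattice, whose faces are the original sites.

**Blocks.** We divide the bonds into blocks $\alpha$. Each block lies in a square $Q_\alpha=B_{s_\alpha}(z_\alpha)$, with enlargement $\hat Q_\alpha=B_{as_\alpha}(z_\alpha)$. A block is *regular* if no site of $X$ is a face of $\hat Q_\alpha$.

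In the plane, take the maximal dyadic tiles $z+[0,s)^2$, $s\ge1$, for which $z$ has sup-norm distance at least $2as$ from $X$. Cover what remains by unit tiles, and assign each bond to the tile containing its lower or left end. By maximality, $z_\alpha$ is within distance $5as_\alpha$ of $X$. Thus, for fixed $|X|$, each size $s_\alpha$ occurs a bounded number of times, and only a bounded number of unit blocks are irregular.

On a periodic strip of width $L\ge10a$, use tiles of side $s=\lfloor L/10a\rfloor$, with one narrower row if necessary.

Call two blocks neighbors if their enlarged squares intersect. Let $W_m(\alpha)$ be the set of blocks within $m$ steps of $\alpha$, and put $t_\alpha=1+\ln s_\alpha$. Neighbors have comparable sizes, and in both geometries

$$|W_m(\alpha)|\le Cm\quad(m\ge1),\qquad |t_\alpha-t_\beta|\le C\ \text{ for neighbors}. \tag{6}$$

The blocks therefore form an essentially one-dimensional system.

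In Sec. III we state the results, estimate the effect of redrawing the bonds of one block, and then sum these effects.

## III. Results

**Theorem 1 (plane).** Let $X$ consist of $2p$ sites, and let $V_X$ be the variance of $\ln G_X$.

(a) For every $N$ there is a constant $C_{N,p}$, independent of the positions of the sites, such that for all real $|n|\le N$

$$\Big|\ln[G_X^n]-n[\ln G_X]-\frac{n^2}2V_X\Big|\le C_{N,p}\,n^2 . \tag{7}$$

(b) Let all mutual distances in $X$ be within a fixed factor of $R\to\infty$. Then, by (C), $V_X=(p/4+o(1))\ln\ln R$. For every real $n$,

$$\frac{[G_X^n]}{[G_X]^n}=(\ln R)^{p\,n(n-1)/8+o(1)},\qquad \frac{e^{[\ln G_X]}}{[G_X]}=(\ln R)^{-p/8+o(1)} . \tag{8}$$

Moreover, $(\ln G_X-[\ln G_X])/\sqrt{(p/4)\ln\ln R}$ converges in distribution to a standard Gaussian.

The case $p=1$ gives Ludwig's exponents. For strips, let $G_L(R)$ be the correlation of two spins in the same row of an infinite periodic strip of width $L$.

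**Theorem 2 (strips).**

(a) Fix $L\ge3$, any $0<r\le1$ and any real $n\ne0$. There are real numbers $1/\xi_n$ and $1/\xi_0$ such that, uniformly in $R$,

$$\ln[G_L(R)^n]=-R/\xi_n+O(1),\qquad [\ln G_L(R)]=-R/\xi_0+O(1). \tag{9}$$

The bounds may depend on $L$, $r$ and $n$. In particular, an asymptotic prefactor $R^{\Lambda_n}$ must have $\Lambda_n=0$.

(b) For weak disorder, define $u_L$ by $L/\pi\xi_0=L/\pi\xi_1+u_L/8$. Then $0\le u_L\le C/\ln L$. For every fixed real $n\neq0$, as $L\to\infty$,

$$\frac L{\pi\xi_n}=n\,\frac L{\pi\xi_1}-\frac{n(n-1)}8\,u_L+O\!\left(\Big(\frac{\ln\ln L}{\ln L}\Big)^{3/2}\right). \tag{10}$$

Thus $u_L$ plays the role of the running coupling $\pi b\,g(\ln L)$ in the gap formula of Cardy and Ludwig [13], which was tested in Ref. [5].

We begin with a single square. Redraw independently the couplings of any fixed set of bonds in $B_s(z)$, obtaining $\tilde K$, and define

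$$w(\tau)=\frac{Z^\tau(\tilde K)}{Z^\tau(K)},\qquad \delta=\ln\frac{\max_\tau w(\tau)}{\min_\tau w(\tau)} . \tag{11}$$

**Lemma 1.** Uniformly in $s\ge1$, and for every $\mu>0$,

$$\|\delta\|_{40}\le C(1+\ln s)^{-1/2},\qquad \delta\le4Y(z,s),\qquad [e^{\mu Y(z,s)}]\le C_\mu .$$

*Proof.* For bounded $s$, both $\delta$ and $Y$ are bounded. In the first and third estimates we may therefore take $s$ large.

*First estimate.* Choose the largest $k$ with $C'd_k\le s$, where $C'$ is a large constant. Apply $k$ steps of (B) in $B_{as}(z)$ to both $K$ and $\tilde K$, with the same auxiliary choices.

By locality, the two sets of potentials differ only at indices within distance $O(d_k)$ of $B_s(z)$. There are boundedly many such indices. They lie outside the boundary layer, so their potentials are plane potentials. The two partition functions are integrals against the same positive pure weight, up to factors independent of $\tau$. Hence

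$$\delta\le2\sum_i\big(\sup|f_i^{(k)}|+\sup|\tilde f_i^{(k)}|\big),$$

with the sum over those indices. Since $k\ge c\ln s$, the estimate follows from (B).

*Second estimate.* We use a reduction to constant boundary spins, as in Sec. 3 of Ref. [8]. The FKG lattice condition survives summation over interior spins [14], so $\ln T$ is supermodular. Therefore

$$\ln\frac{T(u,\tau)\,T(-,-)}{T(u,-)\,T(-,\tau)}$$

increases in $u$ and in $\tau$, and lies between $0$ and $2Y$. It follows that

$$T(u,\tau)\,T(u',\tau')\le e^{4Y}\,T(u,\tau')\,T(u',\tau).$$

Multiply by the weight of $u$ in the inner square with couplings $\tilde K$, and by that of $u'$ with couplings $K$. Summing over $u,u'$ gives $w(\tau)\le e^{4Y}w(\tau')$.

*Third estimate.* Take $z=0$ and an integer $\ell<s/a$. The points $y\in\ell\mathbb Z^2$ with $2s\le|y|_\infty\le3s$ form $\nu$ concentric square layers, where $\nu$ is comparable to $s/\ell$. There are at most $C\nu^2$ such points.

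A *chain* is a path of these points, with diagonal steps allowed, from the first layer to the last. Every crossing of the large annulus visits the squares $B_\ell(y)$ of some chain, and so crosses each of their small annuli. If a set $S$ meets every chain, the FKG inequality therefore gives

$$Y(0,s)\le\sum_{y\in S}Y(y,\ell). \tag{12}$$

Call $y$ good if $Y(y,\ell)\le y_0$. These events have a bounded range of dependence in grid units. By (A), the probability $\epsilon_\ell$ that a point is not good tends to zero. Counting self-avoiding paths of $\nu$ points, the probability that some chain has fewer than $\nu/2$ good points is at most

$$C\nu\,8^\nu2^\nu\epsilon_\ell^{\,c\nu}\le e^{-\nu}$$

for all $\ell$ above a fixed $\ell_0$.

Suppose no such chain exists. Label each good point by the least number of good points on a path reaching it from the first layer, counting the point itself. For each integer $1\le j\le\nu/2$, the points with label $j$ meet every chain. These sets are disjoint, so one of them has at most $C\nu$ points. Equation (12) gives

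$$\mathrm{Prob}\{Y(0,s)>C\nu\}\le e^{-\nu}.$$

As $\ell$ varies, $\nu$ runs from a constant up to order $s/\ell_0$, in steps of bounded ratio. Also $Y(0,s)\le Cs$ in every sample, as one sees by closing all bonds that leave $B_s(0)$. Hence $[e^{\mu_0Y}]\le C$ for some $\mu_0>0$, uniformly in $s$.

To reach any $\mu$, apply Eq. (12) to each layer and average:

$$Y(0,s)\le\nu^{-1}\sum_yY(y,\ell).$$

The terms split into a fixed number $D$ of classes, each consisting of independent variables. Hölder's inequality gives

$$[e^{\mu Y(0,s)}]\le\prod_y\big[e^{\mu DY(y,\ell)/\nu}\big]^{1/D}.$$

For $s$ large in terms of $\mu$, choose $\ell$ so that $\mu D/\mu_0\le\nu\le C_\mu$. The product then has boundedly many bounded factors. ∎

We now apply this to $F=\ln G_X$. Let $K'$ be an independent copy of $K$. For a block or set of blocks $W$, let $K^W$ be $K$ with its couplings in $W$ taken from $K'$. Averages now include $K'$. Put

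$$U_\alpha=F(K)-F(K^\alpha).$$

**Lemma 2.** The following hold for every block in the plane and every regular block on a strip.

(i) $|U_\alpha|\le\delta_\alpha$, where $\|\delta_\alpha\|_8\le Ct_\alpha^{-1/2}$ and $[e^{\mu\delta_\alpha}]\le C_\mu$ for all $\mu>0$. The variable $\delta_\alpha$ depends only on $K$ in $W_1(\alpha)$ and $K'$ in $\alpha$.

(ii) For $m\ge1$, changing the couplings outside $W_m(\alpha)$ changes $U_\alpha$ by at most $\theta_{\alpha,m}$, where $\|\theta_{\alpha,m}\|_4\le Ce^{-cm}$. The variable $\theta_{\alpha,m}$ depends only on $K$ in $W_m(\alpha)$ and $K'$ in $\alpha$.

*Proof.* We work in a large finite volume. The bounds are pointwise in the couplings and pass to the thermodynamic limit.

For a regular block, choose a seam that crosses no bond of $\hat Q_\alpha$. With $w$ as in Eq. (11), Eq. (5) gives

$$U_\alpha=\ln\langle w\rangle-\ln\langle w\rangle_{\rm tw}, \tag{13}$$

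where the brackets are the untwisted and twisted dual Gibbs averages with couplings $K$. Both are averages in probability measures. Thus (i) follows from Lemma 1, with $\delta_\alpha=\delta$.

For an irregular unit block, replace $w$ in each average by the corresponding ratio of Boltzmann factors on the block. Its logarithm is bounded, so we can take $\delta_\alpha$ constant here and below.

For (ii), let $S_j$ be the set of blocks exactly $j$ steps from $\alpha$, and define

$$q=\prod_{\substack{2\le j\le m-2\\ j\ \rm even}}\Big(1-\exp\Big\{-\sum_{\beta\in S_j}Y(z_\beta,s_\beta)\Big\}\Big).$$

Consider the ferromagnetic FK model on the bonds of $W_m(\alpha)$, with all boundary vertices wired together. An open path from this boundary to $\hat Q_\alpha$ uses a bond in some block of each $S_j$ in the product. It then crosses that block's annulus.

Annuli belonging to different even $j$ are disjoint. Conditioning successively and using FKG shows that such a path has probability at most $q$. Disjointness also makes the factors of $q$ independent under the disorder average. By Eq. (6), at least half of these $S_j$ have a bounded number of blocks. Lemma 1 and Jensen's inequality give $[q]\le Ce^{-cm}$.

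Next, take two zero-field Ising models that have the same couplings $\pm K_e$ in $W_m(\alpha)$ and arbitrary couplings elsewhere. We claim that their spin distributions in $\hat Q_\alpha$ differ by at most $q$ in total variation. The argument is Newman's [15].

With signed couplings, the FK weight is the ferromagnetic weight restricted to configurations with no frustrated open cycle. Given all other bonds, the probability that a bond is open is either its ferromagnetic value or zero. By Holley's criterion [16], both models are dominated by the wired ferromagnetic model. The same holds after conditioning on ordered configurations of some of the bonds.

Reveal the boundary cluster of the dominating model one bond at a time, keeping both other configurations below it. With probability at least $1-q$, this cluster misses $\hat Q_\alpha$. All bonds leaving it are then closed in all three configurations. The remaining spins have the same free-boundary distribution in both models, which proves the claim.

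Each average in Eq. (13) therefore changes by at most $q(\max w-\min w)$, and its logarithm by at most $qe^{\delta_\alpha}$. Take $\theta_{\alpha,m}=2qe^{\delta_\alpha}$. Since $0\le q\le1$, Hölder's inequality gives (ii). ∎

The next lemma turns these two properties into Gaussian exponential moments.

**Lemma 3.** Let $F$ be any bounded function of the couplings in a set $\mathcal A$ of blocks, satisfying (i) and (ii) for $\alpha\in\mathcal A$. Then $\mathrm{Var}\,F\le C\sum_{\alpha\in\mathcal A}t_\alpha^{-1}$. For $|n|\le N$,

$$\Big|\ln[e^{nF}]-n[F]-\frac{n^2}2\mathrm{Var}\,F\Big|\le C_N\,n^2\sum_{\alpha\in\mathcal A}\Big(\frac{\ln 2t_\alpha}{t_\alpha}\Big)^{3/2}. \tag{14}$$

The constants do not depend on $\sup|F|$.

*Proof.* Set $\delta_\beta=0$ for $\beta\notin\mathcal A$, and let $\rho=e^{nF}/[e^{nF}]$ be the reweighting density.

*Step 1: the reweighting is locally weak.* Fix $\alpha$, and write $W_m=W_m(\alpha)$ and $x=t_\alpha^{-1/2}$. Let $M_m$ be the $L^2$ norm of the conditional average of $\rho$ given the couplings in $W_m$.

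Replace the blocks of $W_m$ one at a time. By (i), $|F(K)-F(K^{W_m})|\le\Sigma_m$, where $\Sigma_m$ is a sum with one term distributed as $\delta_\beta$ for each $\beta\in W_m$. It depends only on $K$ and $K'$ in $W_{m+1}$.

Terms at least three steps apart involve disjoint variables, so the terms split into a bounded number of independent classes. Equation (6) gives $t_\beta^{-1/2}\le C\sqrt m\,x$ in $W_m$. Also,

$$\ln[e^{\mu\delta_\beta}]\le\mu[\delta_\beta e^{\mu\delta_\beta}]\le C_\mu t_\beta^{-1/2}.$$

The inequalities of Minkowski and Hölder now yield

$$\|\Sigma_m\|_8\le Cm^{3/2}x,\qquad \ln[e^{\mu\Sigma_m}]\le C_\mu m^{3/2}x . \tag{15}$$

For any function $\Phi$ of the couplings in $W_m$, exchanging $K$ and $K'$ there gives

$$[\rho\Phi]=\Big[\rho(K)\,e^{n\{F(K^{W_m})-F(K)\}}\,\Phi(K')\Big]. \tag{16}$$

Apply the Cauchy–Schwarz inequality with weight $\rho(K)$, noting that $K'$ is independent of $K$. A second application gives

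$$|[\rho\Phi]|\le\|\Phi\|_2\,[\rho\,e^{2N\Sigma_m}]^{1/2}\le\|\Phi\|_2\,M_{m+1}^{1/2}\,[e^{4N\Sigma_m}]^{1/4}.$$

Taking the supremum over $\Phi$ with $\|\Phi\|_2=1$,

$$\ln M_m\le\tfrac12\ln M_{m+1}+C_Nm^{3/2}x .$$

We iterate this inequality. The remainder $2^{-j}\ln M_{m+j}$ tends to zero because $\rho$ is bounded. Thus

$$\ln M_m\le C_Nm^{3/2}x. \tag{17}$$

From now on take $m=\lceil C_1\ln2t_\alpha\rceil$, with $C_1$ large enough that the factor $e^{-cm}$ in (ii) is at most $x^3$. Then $m^{3/2}x$ is bounded, and so are $M_m$ and $M_{m+1}$.

Subtract $[\Phi]=[\rho(K)\Phi(K')]$ from Eq. (16) and repeat the two Cauchy–Schwarz steps. Using Eq. (15),

$$\big|[\rho\Phi]-[\Phi]\big|\le\|\Phi\|_2\,M_{m+1}^{1/2}\,\|e^{N\Sigma_m}-1\|_4\le C_Nm^{3/2}x\,\|\Phi\|_2 . \tag{18}$$

*Step 2: summation over blocks.* We use the covariance identity behind the Efron–Stein inequality (see Ref. [17]). Enumerate the blocks, and let $\tilde U_\alpha=F(K^{<\alpha})-F(K^{\le\alpha})$. This is $U_\alpha$ evaluated after all earlier blocks have been redrawn. It obeys (i) and (ii) with variables $\tilde\delta_\alpha,\tilde\theta_{\alpha,m}$ distributed as $\delta_\alpha,\theta_{\alpha,m}$.

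For bounded $H$, telescoping and then exchanging $K$ and $K'$ in block $\alpha$ gives

$$\mathrm{Cov}(H,F)=\sum_\alpha[H(K)\tilde U_\alpha]=\frac12\sum_\alpha\big[\{H(K)-H(K^\alpha)\}\tilde U_\alpha\big].$$

With infinitely many blocks, the partial sums converge to the covariance by backward martingale convergence and the zero-one law. Put $\psi(n)=\ln[e^{nF}]$. The choices $H=F$ and $H=\rho$ give

$$\mathrm{Var}\,F=\frac12\sum_\alpha[U_\alpha\tilde U_\alpha],\qquad \psi'(n)-[F]=\frac12\sum_\alpha\big[\rho\,(1-e^{-nU_\alpha})\tilde U_\alpha\big]. \tag{19}$$

The first formula and (i) prove the variance bound. We compare the two sums term by term.

Replacing $1-e^{-nU_\alpha}$ by $nU_\alpha$ makes an error of at most

$$n^2\big[\rho\,\delta_\alpha^2\tilde\delta_\alpha e^{N\delta_\alpha}\big]\le n^2M_m\|\delta_\alpha\|_8^3\,\|e^{N\delta_\alpha}\|_8\le C_Nn^2x^3 .$$

Next, replace each of $U_\alpha$ and $\tilde U_\alpha$ by its conditional average given $K$ and $K'$ in $W_m$. Their product changes by at most $\theta_{\alpha,m}\tilde\delta_\alpha+\delta_\alpha\tilde\theta_{\alpha,m}$. This bound depends only on $W_m$, so its mean is at most $C_Ne^{-cm}\le C_Nx^3$, with or without the weight $\rho$.

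Averaging the new product over $K'$ gives a function $\Phi$ of $K$ in $W_m$, with $\|\Phi\|_2\le\|\delta_\alpha\|_4^2\le Cx^2$. Equation (18) applies to it. Altogether,

$$\Big|\big[\rho(1-e^{-nU_\alpha})\tilde U_\alpha\big]-n[U_\alpha\tilde U_\alpha]\Big|\le C_N|n|\,m^{3/2}x^3 .$$

Summing over $\alpha$ and integrating from $0$ to $n$ proves Eq. (14). ∎

*Proof of Theorem 1.* For fixed $X$, Griffiths' inequalities bound $G_X$ below by a positive constant, so $F=\ln G_X$ is bounded. Lemmas 2 and 3 apply. Each size $s_\alpha=2^k$ occurs boundedly often. The sum in Eq. (14) is therefore at most

$$C\sum_{k\ge1}\Big(\frac{\ln 2k}{k}\Big)^{3/2}<\infty ,$$

which proves (a).

Taking $n=1$ and $n=2$ in Eq. (7) gives

$$\ln\frac{[G_X^2]}{[G_X]^2}=V_X+O(1),$$

and Eq. (2) follows. For $X_0=\{0,(R,0)\}$, Eq. (4) now shows that $V_{X_0}=(1/4+o(1))\ln\ln R$.

To treat general $X$, surround its sites by well-separated squares whose common side is a power of 2 comparable to $R$. Inside each square, use a translate of the blocks constructed for a single site, enumerated in a fixed order. Outside, use the previous blocks with the bonds already assigned removed. Do the same for $X_0$, with squares of the same side. The properties of the blocks are preserved. The variance formula in Eq. (19) then has three kinds of terms.

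- For $s_\alpha\le cR$, a window $W_m(\alpha)$ with $m\ge c\ln(R/s_\alpha)$ lies inside one of the squares. There the seam can be chosen as a path leaving the central site, independently of $X$. The proof of Lemma 2(ii) allows arbitrary signed couplings outside the window. So $[U_\alpha\tilde U_\alpha]$ differs from the corresponding term for $X_0$ by at most $C(s_\alpha/R)^c$.
- For $s_\alpha\ge CR$, the whole seam can be placed outside a window with $m\ge c\ln(s_\alpha/R)$. The same comparison, applied to the two averages in Eq. (13), bounds the term by $C(R/s_\alpha)^c$.
- The remaining terms are bounded in size and number.

The errors form geometric series. Since $X$ has $2p$ sites and $X_0$ has two,

$$V_X=pV_{X_0}+O(1).$$

Inserting this into Eq. (7) gives Eq. (8).

Finally, put $n=v/\sqrt{V_X}$ in Eq. (7). The moment generating function of $(F-[F])/\sqrt{V_X}$ is $\exp\{v^2/2+O(v^2/V_X)\}$. As $V_X\to\infty$, it converges to that of a standard Gaussian. ∎

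*Proof of Theorem 2.* For (a) we use the original spins. Making the vertical couplings of one column infinite amounts to conditioning its $L$ vertical FK bonds to be open. That event has probability at least $c_L$ in every sample. The operation therefore multiplies a correlation by a factor between $1$ and $1/c_L$.

Let $g_{i,j}$ be the correlation between columns $i$ and $j$ when each is merged into one spin in this way. It depends only on the bonds between those columns. Correlations factorize across a merged column, so

$$c_L^2\,g_{0,R}\le G_L(R)\le g_{0,R},\qquad c_L\le\frac{g_{0,R+R'}}{g_{0,R}\,g_{R,R+R'}}\le1 . \tag{20}$$

The two factors in the denominator are independent. Hence $\ln[g_{0,R}^n]$ and $[\ln g_{0,R}]$ are additive in $R$ up to a bounded error. By Fekete's lemma, applied in both directions, each stays within a bounded distance of a linear function. This proves Eq. (9).

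For (b), let $\mathcal A$ be the set of blocks whose enlarged squares lie strictly between columns $0$ and $R$. These blocks are regular, there are at most $CR/L$ of them, and each has $t_\alpha=\ln L+O(1)$.

Let $F$ be the conditional average of $\ln G_L(R)$ given the couplings in $\mathcal A$. By Jensen's inequality, $F$ inherits (i) and (ii), with $\delta$ and $\theta$ replaced by their conditional averages. Only $O(L^2)$ of the bonds on which $g_{0,R}$ depends lie outside $\mathcal A$, and each affects $\ln g_{0,R}$ by a bounded amount. Equation (20) therefore gives $|F-\ln G_L(R)|\le C_L$.

Multiply Eq. (14) by $L/R$, and let $R\to\infty$ along a subsequence on which $(L/R)\,\mathrm{Var}\,F$ converges. Its limit satisfies $0\le v_L\le C/\ln L$, and

$$\frac L{\xi_n}=n\frac L{\xi_0}-\frac{n^2}2v_L+O\!\left(\Big(\frac{\ln\ln L}{\ln L}\Big)^{3/2}\right).$$

The case $n=1$ gives $u_L=4v_L/\pi$ up to the same error. This yields Eq. (10) and the upper bound on $u_L$. Jensen's inequality gives $u_L\ge0$. ∎

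## IV. Conclusions

For weak binary disorder, the first two moments of a critical spin correlation determine all its real moments up to bounded factors. With the second-moment theorem of Ref. [9], this establishes Ludwig's exponents for the relative moments of every real order and for the typical correlation. The reason is that the $k$-th length scale contributes at most order $1/k$ to the variance of $\ln G$, but at most $k^{-3/2}$, up to logarithms, to its departure from Gaussian behavior. The variance diverges while the departures are summable.

On strips, the factorization seen approximately in Ref. [5] holds at order $1/\ln L$ for all moments and for the typical correlation, once gaps are measured from that of the first moment. The fitted prefactor $R^{\Lambda_n}$ with $\Lambda_n\ne0$ can describe only a finite range of distances, at any width and any disorder strength.

Three points are not settled here. We have not proved the absolute normalization $[G]\sim R^{-1/4}$ in Eq. (1), or its strip counterpart. For $u_L$ we have an upper bound of the predicted order, but not the predicted limit $u_L\ln L\to1$. Finally, the range of disorder allowed by (A)–(C) is not explicit, and need not include the value $r=1/4$ used in Ref. [5]. Weakness of the disorder enters only through those three statements, so our results extend to any self-dual binary distribution for which they hold.
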